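# A short convexity proof of the asymptotics for penalized Cox models with semiparametric relative risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Ma and Liang (2010) fitted a partially linear Cox model with a smoothing spline penalty on the nonparametric part and the SCAD penalty on the coefficients. They stated an optimal rate for the spline and an oracle property for the coefficients. We prove the rate theorem in full, random knots included, by minimizing the criterion over a single ball on which its Hessian is close to the identity. The only probabilistic input is one second moment calculation. The same Hessian bound gives the asymptotics of the coefficients. It also reveals that the oracle theorem is false as published: the covariance must be the efficient one, and a smoothing bias can destroy root-$n$ consistency. We prove the corrected theorem and give a counterexample for each correction.

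*Key words and phrases.* Convexity, oracle property, partially linear models, penalized partial likelihood, random knots, smoothing splines.

## 1. Introduction

A survival study often has some covariates whose effects should be reported as coefficients and others whose effects have no known shape. The partially linear Cox model accommodates both. Reference [16] analyzed smoothing splines for a fully nonparametric relative risk, and [10] obtained efficient coefficient estimates in the partially linear additive model. Reference [5] brought the SCAD penalty of [4] to Cox regression. Du, Ma and Liang [3] combined the two penalties, allowed interactions in the nonparametric part, and placed the spline knots at a random subset of the data.

The existing proofs follow several routes. The rate proof in [3] adapts the eigenvalue analysis of [6, 7]. It passes from a linearized estimator to the estimator in the full Sobolev space, then to its projection, and finally to the estimator with random knots. The coefficients are treated separately, by bracketing entropy and a general theorem on semiparametric estimating equations. Reference [2] used a contraction argument and an empirical process inequality to derive a joint Bahadur representation in partially linear regression. References [13] and [8] obtained such representations for nonparametric and functional Cox models. The closest recent rate theorem is that of [20], which gives exponential tail bounds for the penalized Cox estimator over a whole reproducing kernel Hilbert space. That theorem does not address random knots or coefficient selection.

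We study the hazard model

$$
\alpha(t\mid Z)=\alpha_0(t)e^{f_0(Z)},\qquad f_0(u,w)=u^T\beta_0+\eta_0(w), \tag{1.1}
$$

and make three contributions: (i) we prove both rate statements of [3] by one argument, with no eigenvalues, intermediate estimators or empirical process theory; (ii) we derive the rate, sparsity and limit law of the coefficients from one expansion of their score equations; and (iii) we show that the oracle theorem of [3] needs two corrections.

Most ingredients have precedents. Localization by convexity is classical [9], and is used for penalized splines in [12] and for self-concordant losses in [15]. The comparison of Cox Hessians at nearby points appears in [11]. The joint inner product, its sup-norm bound and the smoothed least favorable direction appear in [2]. Bounding the empirical Hessian by second moments, and reusing the bound on the knots, comes from [3, 6, 7]; see [18] for random knots in kernel regression. The sparsity argument follows [4]. What we add is a short assembly of these ideas, with every estimate proved directly.

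Section 2 describes the estimators (Section 2.1), states the results (Section 2.2) and compares them with the published statements (Section 2.3). Section 3 gives the counterexamples, and Section 4 closes with remarks. Conditions and proofs are in the Appendix.

## 2. Method

Let $T$ and $T^c$ be the failure and censoring times. We observe $n$ independent copies of $X=\min(T,T^c)$, $\Delta=1_{[T\le T^c]}$ and $Z=(U,W)\in\mathcal U\times\mathcal W\subset\mathbb R^d\times\mathbb R^q$ over the time interval $[0,\tau]$. Put $Y_i(t)=1_{[X_i\ge t]}$, $N_i(t)=\Delta_i1_{[X_i\le t]}$ and $\Lambda_0(t)=\int_0^t\alpha_0$. All time integrals are over $[0,\tau]$.

### 2.1. Estimation and variable selection

We allow two kinds of Sobolev space of order $m$, each with an index $r>1$:

- the ordinary space on the closure $\mathcal W$ of a bounded Lipschitz domain, with $r=2m/q$;
- the tensor product space on a box $\mathcal W$, with any $r\in(1,2m)$.

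These include the univariate and tensor product splines of [3]. Let $\mathcal H$ consist of the functions in the space with $\int\eta=0$. A closed subspace, such as an additive model, is also allowed. Let $J$ be the usual quadratic roughness penalty, so that $\|\eta\|_2^2+J(\eta)$ is equivalent to the squared Sobolev norm.

Write $\mathcal H=\mathcal N_J\oplus\mathcal H_J$, where $\mathcal N_J$ is the null space of $J$ and $(\mathcal H_J,J)$ has reproducing kernel $R_J$. Choose distinct indices $i_1,\dots,i_{q_n}$ independently of the data and set

$$
\mathcal H_n=\mathcal N_J\oplus\operatorname{span}\{R_J(W_{i_l},\cdot):l\le q_n\}.
$$

Throughout, $\mathcal K$ stands for either $\mathcal H$ or $\mathcal H_n$. Define

$$
\ell_n(f)=-\frac1n\sum_{i=1}^n\int\Big\{f(Z_i)-\log\sum_{l=1}^nY_l(t)e^{f(Z_l)}\Big\}\,dN_i(t),
$$

$$
Q(\beta,\eta)=\ell_n(u^T\beta+\eta)+\frac\lambda2J(\eta)+\sum_{j=1}^dp_j(|\beta_j|). \tag{2.1}
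$$

The penalties $p_j=p_{\theta_j}$ may depend on $n$. They are continuous, nondecreasing, zero at zero, and continuously differentiable on $(0,\infty)$. SCAD is the leading case.

Let $\hat\eta_\beta$ minimize $Q(\beta,\cdot)$ over $\mathcal K$. The procedure of [3] alternates between this minimization and the maximization of

$$
\mathcal L_P(\beta)=-n\ell_n(u^T\beta+\hat\eta)-n\sum_jp_j(|\beta_j|)
$$

with $\hat\eta$ held fixed. Accordingly, we call $(\hat\beta,\hat\eta)$ a *solution* if $\hat\eta=\hat\eta_{\hat\beta}$ and $\hat\beta$ is a local maximizer of $\mathcal L_P$.

### 2.2. Asymptotic results

For a function $g$ of $z$, let

$$
s_n[g](t)=\frac1n\sum_iY_i(t)e^{f_0(Z_i)}g(Z_i),\qquad s[g]=Es_n[g],\qquad g_t=g-\frac{s[g](t)}{s[1](t)},
$$

and define

$$
V(g,k)=\int s[g_tk_t](t)\,d\Lambda_0(t),\qquad V(g)=V(g,g).
$$

If $g$ is a vector of functions, $V(g)$ denotes its Gram matrix.

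**Theorem 2.1.** *Assume conditions C1–C5 in the Appendix. Let $\tilde\beta$ be $\beta_0$, or any random vector with $|\tilde\beta-\beta_0|=O_p(\lambda^{1/2})$. For both $\mathcal K=\mathcal H$ and $\mathcal K=\mathcal H_n$, the minimizer $\hat\eta_{\tilde\beta}$ exists and is unique with probability tending to one, and*

$$
(V+\lambda J)(\hat\eta_{\tilde\beta}-\eta_0)=O_p\big(n^{-r/(r+1)}\big).
$$

For the coefficients, let $h_j^*$ be the $V$-orthogonal projection of the coordinate function $u_j$ on the $L_2$-closure of $\mathcal H$. Let $h_{jn}$ minimize $V(u_j-h)+\lambda J(h)$ over $h\in\mathcal K$. In vector notation, put

$$
V_0=V(u),\qquad I=V(u-h^*),\qquad B_n=V(\eta_0,u-h_n).
$$

Thus $V_0$ is the information for $\beta$ when $\eta_0$ is known, $I$ is the efficient information (compare [10]), and $B_n$ measures the smoothing bias.

Suppose that exactly the first $d_1$ entries of $\beta_0$ are nonzero. Superscripts $(1)$ and $(2)$ denote the first $d_1$ and the remaining entries of a vector, and $I_{11}$ is the leading $d_1\times d_1$ block of $I$. With $j$ ranging over $1,\dots,d_1$, set

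$$
a_n=\max_jp_j'(|\beta_{j0}|),\qquad \mathbf b=\big(p_j'(|\beta_{j0}|)\operatorname{sgn}\beta_{j0}\big)_j,\qquad \Sigma_\theta=\operatorname{diag}\big(p_j'(|\beta_{j0}|)/|\beta_{j0}|\big).
$$

Let $b_n$ be a common Lipschitz constant of these $p_j'$ on fixed neighborhoods of the points $|\beta_{j0}|$. For sparsity we use the condition

$$
\sqrt n\inf_{0<x\le M/\sqrt n}p_j'(x)\to\infty\qquad\text{for all }M>0\text{ and }j>d_1. \tag{2.2}
$$

For SCAD with $\theta_j\to0$ and $\sqrt n\,\theta_j\to\infty$, condition (2.2) holds and $a_n=b_n=0$ for large $n$.

**Theorem 2.2.** *Assume C1–C5, $r>2$, $a_n=O(n^{-1/2})$ and $b_n=o(1)$.*

(i) *With probability tending to one there is a solution $(\hat\beta,\hat\eta)$ such that $\hat\eta$ has the rate in Theorem 2.1 and*

$$
|\hat\beta-\beta_0|=O_p(n^{-1/2}+|B_n|).
$$

(ii) *If (2.2) holds and $B_n=O_p(n^{-1/2})$, then $P(\hat\beta^{(2)}=0)\to1$ and*

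$$
\sqrt n\,(I_{11}+\Sigma_\theta)\big\{\hat\beta^{(1)}-\beta_0^{(1)}+(I_{11}+\Sigma_\theta)^{-1}(\mathbf b-B_n^{(1)})\big\}\xrightarrow{d}N(0,I_{11}).
$$

(iii) *With probability tending to one,*

$$
B_{jn}^2\le C\lambda\inf_{h\in\mathcal H}\{V(h_j^*-h)+\lambda J(h)\}.
$$

*In particular, $B_n=O_p(\lambda)=o_p(n^{-1/2})$ if every $h_j^*$ belongs to $\mathcal H$. If $h^*=0$, then $B_n=0$ and $I=V_0$.*

### 2.3. Relation to the published statements

Theorem 2.1 contains both assertions of Theorem 2.1 of [3]. That statement leaves $\beta$ unspecified, but its proof takes the score at $(\beta,\eta_0)$ to be centered, as it is at $\beta=\beta_0$. We allow estimated values as well.

Theorem 2.2 of [3] asserts (i) and (ii) with $0$ in place of $B_n$ and $V_0$ in place of $I$. It assumes $q_n\asymp n^{2/(r+1)+\varepsilon}$ and $q_n=o(n^{1/2})$, which together force $r>3$, so $r>2$ is no restriction. It defines $b_n$ through $p_j''$ at $|\beta_{j0}|$ alone, although its Taylor bound for the penalty uses nearby values too. We have made that uniformity explicit; it is automatic for SCAD with $\theta_j\to0$.

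The last step of the proof in [3] sets the expected derivative of the coefficient score with respect to $\eta$ equal to zero. Up to sign, the limit of that derivative is $V(u_j,\cdot)$, which vanishes on $\mathcal H$ only if $h_j^*=0$. When $h^*=0$, our theorem gives exactly the published conclusions. In general they are false, as we now show.

## 3. Examples

Take $d=d_1=q=1$, $\beta_0=1$, $\alpha_0=1$ and $J(\eta)=\int_0^1(\eta'')^2$, so that $r=4$. Use $\mathcal K=\mathcal H_n$ with $q_n\asymp n^{0.45}$, and SCAD with $\theta=n^{-1/4}$. Given $\eta_0\in\mathcal H$ and a measurable $h$ with $\int h=0$ and $|h|\le1/4$, define the density

$$
\pi(u,w)=\tfrac12\{1+3u\,h(w)\}\quad\text{on }[-1,1]\times[0,1].
$$

Let $Z$ have density proportional to $\pi e^{-f_0}$. Let the censoring hazard be $c-e^{f_0(Z)}$, where $c>\sup e^{f_0}$, and end follow-up at $\tau$.

Then $P(X\ge t\mid Z)=e^{-ct}$ on $[0,\tau]$, so $V(g)=v\operatorname{Var}_\pi(g)$ for a constant $v>0$. Choose $\lambda=v\mu$ with $\mu=n^{-4/5}$. All the assumptions of [3] hold. Under $\pi$, the variable $W$ is uniform and $E(U\mid W)=h(W)$. Hence

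$$
h^*=h,\qquad V_0=v/3,\qquad I=v\big(1/3-\|h\|_2^2\big).
$$

Suppose that some sequence of solutions has $\delta=\hat\beta-\beta_0=O_p(n^{-1/2})$. The penalty is flat near $\beta_0$, so Theorem 2.1 and the expansion (A.6) below give

$$
I_n\delta=S_n(u-h_n)+B_n+o_p(n^{-1/2}). \tag{3.1}
$$

Here $I_n\to I$ in probability and $\sqrt nS_n(u-h_n)\xrightarrow{d}N(0,I)$, as shown in the Appendix.

**Example 3.1 (The covariance).** Let $h(w)=(w-1/2)/2$. Then $h\in\mathcal H$, so $B_n=o_p(n^{-1/2})$, and $I=5v/16$. By (3.1), the limiting variance of $\sqrt n\,\delta$ is $16/(5v)$. The published value is $1/V_0=3/v$.

**Example 3.2 (The rate).** We find $\eta_0$ and $h$ for which no sequence of solutions is root-$n$ consistent. This is a Cox model version of the bias that Rice [17] found in partial spline regression.

Let $h_\mu$ minimize $\|h-\eta\|_2^2+\mu J(\eta)$ over $\mathcal H$. It is characterized by

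$$
L_n(\eta,h):=\int\eta\,(h-h_\mu)=\mu J(\eta,h_\mu)\qquad\text{for all }\eta\in\mathcal H. \tag{3.2}
$$

Each $L_n$ is a bounded bilinear form on $\mathcal H\times\{h\in L_\infty:\int h=0\}$.

To bound its norm from below, fix a nonzero smooth function $\psi_1$ with period one and mean zero that vanishes near the integers. Put $\nu=\lfloor n^{1/5}\rfloor$ and $\psi(w)=\psi_1(\nu w)$. For $h=\psi+\mu\psi^{(4)}$, integration by parts in (3.2) gives $h_\mu=\psi$. Both $\|h\|_\infty$ and the Sobolev norm of $\psi/\nu^2$ are bounded in $n$, while

$$
L_n(\psi/\nu^2,h)=\mu\nu^2J(\psi_1)\asymp n^{-0.4}.
$$

So $n^{0.42}\|L_n\|\to\infty$. The uniform boundedness principle, applied in each argument, yields a fixed pair $(\eta_0,h)$ with $\limsup n^{0.42}|L_n(\eta_0,h)|=\infty$. Rescale $h$ so that $|h|\le1/4$.

It remains to account for the knots. Apply Lemma A.3 with $\lambda'=n^{-0.88}$ in place of $\lambda$; its exceptional probability is $O(n^{0.22-0.225})$. Outside that event, $e=h_\mu-\Pi h_\mu$ satisfies $V(e)\le\lambda'J(e)$, and (3.2) gives

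$$
\lambda J(e)=\lambda J(e,h_\mu)=V(e,h-h_\mu)\le C\{\lambda'J(e)\}^{1/2}.
$$

Thus $\|e\|^2\le C\lambda'/\lambda$ in the norm (A.1). Since $h_n$ is the orthogonal projection of $h_\mu$ on $\mathcal H_n$ in this norm, $x=h_\mu-h_n$ is orthogonal to $\mathcal H_n$ and $\|x\|\le\|e\|$. Therefore

$$
B_n-vL_n(\eta_0,h)=V(\eta_0,x)=\langle\eta_0-\Pi\eta_0,x\rangle-\lambda J(\eta_0,x)=O_p(n^{-0.44}).
$$

Hence $\sqrt n|B_n|\to\infty$ in probability along a subsequence, which contradicts (3.1).

One might instead read $\hat\eta$ in $\mathcal L_P$ as $\hat\eta_{\beta_0}$, computed once at the true coefficient. This does not rescue the published statement. Apply (A.6) at $(\beta_0,\hat\eta_{\beta_0})$, where the derivative along $h_n$ vanishes, and use (A.4) to move from $\beta_0$ to $\hat\beta$. The result is (3.1) with $V_0$ in place of $I_n$. Example 3.2 is unchanged, and the variance in Example 3.1 becomes $I/V_0^2\ne1/V_0$.

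## 4. Discussion

Two choices keep the proof short. First, we compare the estimator directly with an interpolant of $\eta_0$ that lies in the fitting space. Random knots then change only the comparison point. Second, we center the Hessian at the population mean of the risk set. Its error then splits into three terms controlled by second moments, with no uniform convergence in time and no lower bound on the size of the risk set. We obtain bounds in probability, as in [3], and do not recover the exponential tails of [20].

For SCAD with $\theta_j\to0$ and $\sqrt n\,\theta_j\to\infty$, and for $h^*\in\mathcal H^d$, Theorem 2.2 gives the oracle property with covariance $I_{11}^{-1}$. Smoothness conditions on $h^*$ are familiar in partially linear models [2, 14], and Example 3.2 shows that some condition is needed. Since $V_0-I=V(h^*)$ is positive semidefinite, standard errors based on $V_0$ can be too small.

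## Appendix: Proofs

We use the following conditions.

- **C1.** The sets $\mathcal U$ and $\mathcal W$ are compact.
- **C2.** Given $Z$, the times $T$ and $T^c$ are independent. Also $0<\Lambda_0(\tau)<\infty$.
- **C3.** $Z$ has a density $p$, and $P(X\ge t\mid Z=z)\,p(z)$ is bounded away from zero and infinity on $[0,\tau]\times\mathcal U\times\mathcal W$.
- **C4.** $\eta_0\in\mathcal H$.
- **C5.** $\lambda\asymp n^{-r/(r+1)}$. If $\mathcal K=\mathcal H_n$, then $q_n/n^{2/(r+1)}\to\infty$.

These follow from conditions A1–A7 of [3] and its choice of $q_n$. We do not need its bound on a time derivative or its assumption that the estimates lie in a prescribed neighborhood. Constants $C$ do not depend on $n$ or $\lambda$.

Let $\mathcal G=\{u^T\delta+\eta:\delta\in\mathbb R^d,\ \eta\in\mathcal H\}$, with $J$ acting on the component $\eta$. Give it the inner product

$$
\langle g,k\rangle=V(g,k)+\lambda J(g,k),\qquad\|g\|^2=\langle g,g\rangle. \tag{A.1}
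$$

Linear and bilinear forms on $\mathcal G$ carry the corresponding operator norms. The first part of the next lemma shows that $\mathcal G$ is a separable Hilbert space and that $I$ is positive definite.

**Lemma A.1.** *If $\eta\in L_2(\mathcal W)$ and $\int\eta=0$, then $V(u^T\delta+\eta)\asymp|\delta|^2+\|\eta\|_2^2$. For $0<\lambda\le1$ and $g\in\mathcal G$,*

$$
\|g\|_\infty\le\kappa\|g\|,\qquad\text{where }\kappa=C\lambda^{-1/(2r)}.
$$

*Proof.* We have $s[g_t^2](t)=\min_as[(g-a)^2](t)$. By C1–C4, $V(g)$ is therefore comparable to the variance of $g$ under the uniform law on $\mathcal U\times\mathcal W$. Under that law the two coordinates are independent, and the first has a nonsingular covariance matrix. This proves the first claim.

A bounded Lipschitz domain has a linear extension operator that is bounded on both $L_2$ and the Sobolev space of order $m$ [19, Chapter VI]. In the tensor product case, apply the operator for an interval in each coordinate. After multiplication by a smooth cutoff, the extension of $\eta$ can be viewed as a periodic function on a larger cube. Its Fourier coefficients $c_\nu$, $\nu\in\mathbb Z^q$, satisfy

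$$
\sum_\nu(1+\lambda\omega_\nu)|c_\nu|^2\le C\{\|\eta\|_2^2+\lambda J(\eta)\},
$$

where $\omega_\nu=(1+|\nu|)^{2m}$ in the ordinary case and $\omega_\nu=\prod_i(1+|\nu_i|)^{2m}$ in the tensor product case.

In both cases $\sum_\nu(1+\lambda\omega_\nu)^{-1}\le C\lambda^{-1/r}$. In the first, compare the sum with an integral. In the second, use $1+x\ge x^{1/r}$ and $2m/r>1$. The Cauchy–Schwarz inequality, applied to $\|\eta\|_\infty\le\sum_\nu|c_\nu|$, and the first claim complete the proof. ∎

Let $E_t$ and $\operatorname{Cov}_t$ denote mean and covariance over $Z_1,\dots,Z_n$ with weights proportional to $Y_i(t)e^{f_0(Z_i)}$. Both are zero when the risk set is empty. Include the covariates and knot indices in the filtration at time zero. The processes

$$
M_i(t)=N_i(t)-\int_0^tY_ie^{f_0(Z_i)}\,d\Lambda_0
$$

are orthogonal martingales, and the subtracted integral is the predictable variation of $M_i$ [1]. Write $\bar N$ and $\bar M$ for the averages over $i$. Differentiation gives

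$$
S_n(g):=-\ell_n'(f_0)[g]=\frac1n\sum_i\int\{g(Z_i)-E_tg\}\,dM_i,
$$

$$
V_n(g,k):=\ell_n''(f_0)[g,k]=\int\operatorname{Cov}_t(g,k)\,d\bar N.
$$

In the first formula $dM_i$ replaces $dN_i$ because the weighted deviations from $E_tg$ sum to zero. For bounded $g$ determined by the covariates and knots, the martingale isometry yields

$$
nE\,S_n(g)^2=E\,V_n(g,g). \tag{A.2}
$$

**Lemma A.2.** *Let $\xi_n=\|V_n-V\|$. For all $n$ and $0<\lambda\le1$,*

$$
E\|S_n\|^2\le\kappa^2/n,\qquad E\xi_n\le C\kappa^2/\sqrt n.
$$

*Proof.* Take any orthonormal basis $(e_a)$ of $\mathcal G$, and put $\phi(z)=(e_a(z))_a$. By Lemma A.1, $|\phi(z)|\le\kappa$ in $\ell^2$. Summing (A.2) over the basis gives the first bound.

The centered vector $\phi_t$ satisfies $|\phi_t|\le2\kappa$ and $s[\phi_t](t)=0$. Since $d\bar N=d\bar M+s_n[1]\,d\Lambda_0$, the matrix of $V_n-V$ equals

$$
\int\operatorname{Cov}_t(\phi)\,d\bar M+\int(s_n-s)[\phi_t\phi_t^T]\,d\Lambda_0-\int(E_t\phi_t)\,s_n[\phi_t]^T\,d\Lambda_0.
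$$

We bound each term in Hilbert–Schmidt norm, which dominates the operator norm.

The first integrand is predictable and has norm at most $\kappa^2$. By the isometry, applied to each entry, its integral has second moment at most $\kappa^4/n$.

At each $t$, the second integrand is an average of $n$ independent centered terms of norm at most $C\kappa^2$. Its expected norm is at most $C\kappa^2/\sqrt n$.

In the same way $E|s_n[\phi_t]|\le C\kappa/\sqrt n$, while $|E_t\phi_t|\le2\kappa$. Integrating the last two bounds against $d\Lambda_0$ proves the lemma. ∎

Define $\Pi:\mathcal H\to\mathcal K$ as follows. If $\mathcal K=\mathcal H$, it is the identity. Otherwise it keeps the $\mathcal N_J$ component and projects the $\mathcal H_J$ component $J$-orthogonally on the span of the $R_J(W_{i_l},\cdot)$. In either case

$$
J(\eta)=J(\Pi\eta)+J(\eta-\Pi\eta).
$$

**Lemma A.3.** *Let $0<\lambda\le1$. With probability at least $1-C\kappa^2/\sqrt{q_n}$, and surely if $\mathcal K=\mathcal H$, every $\eta\in\mathcal H$ satisfies*

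$$
V(\eta-\Pi\eta)\le\lambda J(\eta-\Pi\eta),\qquad\text{and hence}\qquad\|\eta-\Pi\eta\|^2\le2\lambda J(\eta).
$$

*Proof.* By the reproducing property, $e=\eta-\Pi\eta$ vanishes at every knot. The subjects $i_1,\dots,i_{q_n}$ form an i.i.d. sample, and the form $V_{q_n}$ computed from them has $V_{q_n}(e,e)=0$. By Lemma A.2 and Markov's inequality, $\|V_{q_n}-V\|\le1/2$ with the stated probability. On that event $V(e)\le\{V(e)+\lambda J(e)\}/2$. ∎

**Proof of Theorem 2.1.** Condition C5 and $r>1$ give

$$
\kappa/\sqrt n\asymp\sqrt\lambda,\qquad\kappa^2/\sqrt n\asymp\kappa\sqrt\lambda\to0,\qquad\kappa^2/\sqrt{q_n}\to0. \tag{A.3}
$$

We may therefore work on the event where $\xi_n\le1/10$ and the conclusion of Lemma A.3 holds. Define the convex function

$$
\Phi(g)=\ell_n(f_0+g)-\ell_n(f_0)+\frac\lambda2\{J(f_0+g)-J(f_0)\},\qquad g\in\mathcal G.
$$

Its derivative at zero is $-S_n+\lambda J(\eta_0,\cdot)$. By Lemma A.2, the norm of this derivative satisfies

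$$
\gamma_n\le\|S_n\|+\{\lambda J(\eta_0)\}^{1/2}=O_p(\sqrt\lambda).
$$

Replacing $f_0$ by $f_0+g$ multiplies each normalized risk set weight by a factor between $e^{-2\|g\|_\infty}$ and $e^{2\|g\|_\infty}$. A variance is a minimum of weighted sums of squares, so

$$
e^{-2\|g\|_\infty}V_n(k,k)\le\ell_n''(f_0+g)[k,k]\le e^{2\|g\|_\infty}V_n(k,k).
$$

On the ball $\mathcal B=\{g:\kappa\|g\|\le1/10\}$, it follows that

$$
\|\Phi''(g)-\langle\cdot,\cdot\rangle\|\le(e^{2\kappa\|g\|}-1)(1+\xi_n)+\xi_n\le3\kappa\|g\|+\xi_n\le\tfrac12. \tag{A.4}
$$

Taylor's formula now gives

$$
\tfrac14\|g\|^2-\gamma_n\|g\|\le\Phi(g)\le\|g\|^2+\gamma_n\|g\|,\qquad g\in\mathcal B. \tag{A.5}
$$

We must minimize $\Phi$ over the closed affine space $\mathcal A=u^T(\tilde\beta-\beta_0)-\eta_0+\mathcal K$. It contains

$$
g_n=u^T(\tilde\beta-\beta_0)+\Pi\eta_0-\eta_0,
$$

and $\|g_n\|=O_p(\sqrt\lambda)$ by Lemma A.3. By (A.3), $g_n\in\mathcal B$ with probability tending to one.

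The continuous convex function $\Phi$ attains its minimum on the weakly compact set $\mathcal A\cap\mathcal B$, say at $\hat g$. By (A.5),

$$
\tfrac14\|\hat g\|^2-\gamma_n\|\hat g\|\le\Phi(g_n)=O_p(\lambda),
$$

so $\|\hat g\|=O_p(\sqrt\lambda)$. By (A.3) again, $\hat g$ is interior to $\mathcal B$ with probability tending to one. Convexity then makes it a minimizer over all of $\mathcal A$, and (A.4) makes it the only one. Finally,

$$
\|\hat\eta_{\tilde\beta}-\eta_0\|\le\|\hat g\|+C|\tilde\beta-\beta_0|=O_p(\sqrt\lambda).\qquad∎
$$

**Proof of Theorem 2.2.** We keep the notation and the event of the preceding proof.

*Step 1 (Existence).* For $g=u^T\delta+\eta-\eta_0\in\mathcal B$, Lemma A.1 gives $|\delta|\le C\|g\|\le C/\kappa\to0$. The penalties on the zero coefficients are nonnegative, so for large $n$

$$
Q(\beta_0+\delta,\eta)-Q(\beta_0,\eta_0)\ge\Phi(g)-Ca_n\|g\|-Cb_n\|g\|^2.
$$

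Minimize $Q$ over the pairs with $\eta\in\mathcal K$ and $g\in\mathcal B$. The minimum is attained, because $\Phi$ is weakly lower semicontinuous and the coefficient penalty is continuous in the finite-dimensional vector $\delta$.

Comparison with $(\beta_0,\Pi\eta_0)$ and (A.5) again give $\|\hat g\|=O_p(\sqrt\lambda)$. The minimizer is therefore interior with probability tending to one. It is then a local minimizer of $Q$, and by convexity in $\eta$ it is a solution. From now on $\delta=\hat\beta-\beta_0$.

*Step 2 (Score equations).* The function $h_{jn}$ is the orthogonal projection of $u_j$ on $\mathcal K$ in $\mathcal G$. Thus $k_j=u_j-h_{jn}$ is orthogonal to $\mathcal K$, and both $\|k_j\|$ and $\|h_{jn}\|$ are at most $\|u_j\|\le C$. Put $I_n=(\langle k_j,k_l\rangle)_{j,l}$ and $D_j=\Phi'(\hat g)[k_j]$.

We have $\xi_n=O_p(\kappa\sqrt\lambda)$ by Lemma A.2 and (A.3). Integrating (A.4) from $0$ to $\hat g$ therefore gives

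$$
D_j=-S_n(k_j)+\lambda J(\eta_0,k_j)+\langle\hat g,k_j\rangle+O_p(\kappa\lambda).
$$

The remainder has order $n^{-(2r-1)/(2r+2)}=o(n^{-1/2})$, because $r>2$. Orthogonality to $\mathcal K$ gives $\langle\hat g,k_j\rangle=(I_n\delta)_j-\langle\eta_0,k_j\rangle$. Hence

$$
D=I_n\delta-S_n(k)-B_n+o_p(n^{-1/2}). \tag{A.6}
$$

This expansion holds at any random pair in $\mathbb R^d\times\mathcal K$ with $\|\hat g\|=O_p(\sqrt\lambda)$. Moving along $k_j$ changes only the $j$th coefficient and keeps $\eta$ in $\mathcal K$. At a solution we therefore also have

$$
D_j=-p_j'(|\hat\beta_j|)\operatorname{sgn}\hat\beta_j\qquad\text{whenever }\hat\beta_j\ne0. \tag{A.7}
$$

*Step 3 (The terms in the expansion).* Let $\epsilon_j^2=V(h_j^*-h_{jn})+\lambda J(h_{jn})$. By Pythagoras' theorem, $h_{jn}$ minimizes this expression over $\mathcal K$. Comparing it with $\Pi h$ and using Lemma A.3, we get

$$
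\epsilon_j^2\le2\inf_{h\in\mathcal H}\{V(h_j^*-h)+\lambda J(h)\}\to0.
$$

The entries of $I_n-I$ are bounded by $\epsilon_j\epsilon_l$, so $I_n\to I$ in probability. Since $\langle\Pi\eta_0,k_j\rangle=0$,

$$
B_{jn}=V(\eta_0-\Pi\eta_0,\,h_j^*-h_{jn})+\lambda J(\Pi\eta_0,h_{jn}),
$$

and thus $|B_{jn}|\le C\sqrt\lambda\,\epsilon_j$. If $h^*=0$, then $h_n=0$ and $B_n=0$. This proves (iii).

Next we show that

$$
\sqrt n\,S_n(k)\xrightarrow{d}N(0,I). \tag{A.8}
$$

For a fixed $g\in\mathcal G$,

$$
S_n(g)=\frac1n\sum_i\int g_t(Z_i)\,dM_i-\int E_tg_t\,d\bar M.
$$

The first term is an average of centered i.i.d. variables with variance $V(g)$. The second has second moment

$$
n^{-1}E\int(E_tg_t)\,s_n[g_t]\,d\Lambda_0=O(n^{-3/2}).
$$

Consequently $\sqrt nS_n(u-h)\xrightarrow{d}N(0,V(u-h))$ for each fixed $h\in\mathcal H^d$.

The function $h_{jn}$ depends on the data only through the knots. By (A.2), Lemma A.2 and bounded convergence,

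$$
nE\,S_n(h_{jn}-h_j)^2\le E\,V(h_{jn}-h_j)+O(E\xi_n)\to V(h_j^*-h_j).
$$

This limit is arbitrarily small for $h$ close to $h^*$ in $L_2$. Comparing characteristic functions and letting $h\to h^*$ proves (A.8).

*Step 4 (Rate, sparsity and normality).* By (A.7), $\delta_jD_j\le0$ for $j>d_1$. For $j\le d_1$, consistency and (A.7) give $D_j=-\mathbf b_j+O(b_n|\delta_j|)$. Multiplying (A.6) by $\delta^T$ yields

$$
\delta^TI_n\delta\le\{O_p(n^{-1/2})+|B_n|\}\,|\delta|+b_n|\delta|^2.
$$

Since $I_n\to I$ in probability, $I$ is positive definite and $b_n\to0$, this proves (i).

Under the assumptions of (ii), $\delta=O_p(n^{-1/2})$, and then $D=O_p(n^{-1/2})$ by (A.6). Fix $M>0$ and $j>d_1$. For large $n$, (2.2) and (A.7) exclude the possibility that both $0<|\hat\beta_j|\le M/\sqrt n$ and $|D_j|\le M/\sqrt n$. Letting $M\to\infty$ shows that $P(\hat\beta^{(2)}=0)\to1$.

The first $d_1$ equations of (A.6) now read

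$$
I_{11}\delta^{(1)}+\mathbf b-B_n^{(1)}=S_n(k)^{(1)}+o_p(n^{-1/2}).
$$

Also $\Sigma_\theta\delta^{(1)}=O_p(a_nn^{-1/2})=o_p(n^{-1/2})$. Part (ii) follows from (A.8). ∎
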